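\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\BA}{\mathbf A}
\newcommand{\CA}{\mathcal A}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\title{The Weyl law on metric trees:\\ the sharp remainder and the range of validity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

On a metric graph with finitely many edges, the eigenvalues of the Laplacian obey the Weyl law with a bounded remainder. When there are infinitely many edges, the short ones can make the remainder large, or can change the leading term.

Let $\G$ be a metric tree with root $o$ and total length $|\G|$. Let $\BA_\G$ be the Laplacian with the Dirichlet condition at $o$ and the natural conditions elsewhere, and let $N(\lambda;\BA_\G)$ count its eigenvalues below $\lambda$. Solomyak \cite[Theorem 5.3]{S1} proved that if $\G$ is {\sl regular} (radially symmetric) and $|\G|<\infty$, then
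\begin{equation}\label{weyl}
\pi N(\lambda;\BA_\G)=|\G|\sqrt\lambda+o(\sqrt\lambda),\qquad\lambda\to\infty.
\end{equation}

\bigskip

Our first aim is to find the true size of the remainder, with no symmetry assumed. Let $h(x)$ be the radius of the part of $\G$ lying beyond the point $x$, and let $\omega(\e)$ be the measure of the set where $h<\e$. We show that for every tree of finite length and every $\lambda>0$,
\begin{equation}\label{intro}
\bigl|\pi N(\lambda;\BA_\G)-|\G|\sqrt\lambda\bigr|\le
\sqrt\lambda\;\omega\Bigl(\frac{\pi}{2\sqrt\lambda}\Bigr).
\end{equation}
The constant $1$ in front of the right-hand side is optimal. The estimate also has a converse: on each tree a certain mean of the remainder has a fixed sign and is comparable with the right-hand side. Hence, for $0<\beta<1$, the remainder is $O(\lambda^{\beta/2})$ {\sl if and only if} $\omega(\e)=O(\e^{1-\beta})$.

Our second aim is to remove the assumption $|\G|<\infty$. For a regular tree let $S_n$ be the length of the first $n$ generations of edges. The Weyl law survives whenever $S_{n+1}/S_n\to1$, provided that only the edges longer than $\lambda^{-1/2}$ are counted in the length. If this condition fails, $N(\lambda;\BA_\G)$ is not asymptotic to any continuous function. The growing potentials considered in \cite{S1} are not treated here.

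\bigskip

Weyl asymptotics on trees without symmetry, for weighted problems and under various assumptions, were obtained by Naimark and Solomyak \cite{NS} and by Evans, Harris and Lang \cite{EHL}; see also \cite{S3} and the survey \cite{S2}. We therefore make no claim to the leading term in \eqref{intro}. To our knowledge, the remainder estimate and its converse are new.

\vskip0.2cm
The closest inequalities are those of Friedlander \cite{F} and of Berkolaiko, Kennedy, Kurasov and Mugnolo \cite[Theorems 4.7 and 4.9]{BKKM}. For a finite tree with $n$ leaves they bound the left-hand side of \eqref{intro} by $\min(\pi n/2,|\G|\sqrt\lambda)$. Friedlander's bound was carried over to infinite graphs in \cite{DKMPT}. The right-hand side of \eqref{intro} equals $\sum_{j\le n}\min(\pi/2,h_j\sqrt\lambda)$ with $\sum h_j=|\G|$. So it contains both bounds, and it is $o(\sqrt\lambda)$ on infinite trees as well.

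\vskip0.2cm
For Euclidean domains, Lapidus \cite{L} estimated the remainder through the volume of a boundary layer. For disjoint unions of intervals (fractal strings) much more is known \cite{LP}, because the eigenvalues are explicit. Our function $\omega$ plays the part of that volume.

\vskip0.2cm
Kostenko and Nicolussi \cite{KN} used isoperimetric constants to estimate the bottom of the spectrum and of the essential spectrum on infinite graphs. For trees this gives a discreteness criterion in terms of the edge lengths. Our Theorem \ref{t:inf} estimates every eigenvalue in these terms.

\vskip0.2cm
Kennedy, Mugnolo and T\"aufer \cite{KMT} raised the question whether the Weyl law holds for the Neumann Laplacian on every graph of finite length. For the diagonal combs of infinite length they obtained upper and lower eigenvalue bounds of different orders. We answer the question affirmatively, with a remainder, and find the asymptotics for the combs.

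\bigskip

Sections 2 and 3 fix the notation for trees and operators. The results are stated in Section 4 and proved in Section 5. Section 6 deals with graphs having cycles and with the combs.

\section{Rooted trees}

\subsection{Geometry of a tree}
Our trees have finitely or countably many edges, each of finite positive length $|e|$, and all vertex degrees are finite. We denote the distance by $\rho$ and the measure of a set $Y$ by $|Y|$. The relation $x\preceq y$ means that $x$ lies on the path $\langle o,y\rangle$. Edges are oriented away from the root, and $b(v)\ge0$ is the number of edges leaving a vertex $v$. A vertex with $b(v)=0$ is a {\sl leaf}. The {\sl generation} of an edge is the number of edges between it and the root.

Put $T_x=\{y:y\succeq x\}$, and $T_e=e\cup T_w$ for an edge $e=\langle v,w\rangle$. These trees are rooted at $x$ and $v$ respectively. Define
\[
h(x)=\sup_{y\in T_x}\rho(x,y),\qquad R(\G)=h(o),\qquad
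\omega(\e)=|\{x\in\G:h(x)<\e\}|.
\]

Let $|\G|<\infty$. At each vertex $v\ne o$ which is not a leaf, choose an edge $\langle v,w\rangle$ with $h(v)=\rho(v,w)+h(w)$, and regard it as the continuation of the edge ending at $v$. This is the familiar long-path decomposition. It splits $\G$ into paths, called {\sl branches}, of lengths $h_1,h_2,\dots$ Inside a branch $h$ decreases with unit speed, and it tends to $0$ at the far end because $h(x)\le|T_x|$. Hence $\omega(\e)=\sum_j\min(\e,h_j)$, and $\omega$ is concave. We put
\begin{equation}\label{Lam}
\Lambda(k)=k\,\omega\Bigl(\frac\pi{2k}\Bigr)=\sum_j\min\Bigl(\frac\pi2,kh_j\Bigr)
\le\sum_e\min\Bigl(\frac\pi2,k|e|\Bigr).
\end{equation}
This function is continuous and non-decreasing, and $\Lambda(k)=o(k)$ as $k\to\infty$ by dominated convergence.

For a tree of any length we also use the number and the total length of the long edges,
\[
M(\e)=\#\{e:|e|>\e\},\qquad L(\e)=\sum_{|e|>\e}|e|.
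\]

\subsection{Regular trees}
As in \cite{S1}, an infinite tree is {\sl regular} if all edges of generation $n$ have the same length $l_n$ and start at vertices with the same branching number $b_n$, where $b_0=1$ and $b_n\ge2$ for $n\ge1$. Put
\[
B_n=b_0\cdots b_n,\qquad t_n=\sum_{j<n}l_j,\qquad S_n=\sum_{j<n}B_jl_j,
\]
and $g(t)=B_n$ for $t_n<t\le t_{n+1}$. Thus there are $B_n$ edges of generation $n$. For any such edge $e$ we write $T^{(n)}=T_e$; this is again a regular tree. If $R=R(\G)<\infty$, then
\begin{equation}\label{omreg}
\omega(\e)=\int_{(R-\e)_+}^Rg(t)\,dt,
\end{equation}
the volume of the $\e$-neighbourhood of the boundary at infinity.

\section{The Laplacian on a tree}

All functions are real. The space $H^1(\G)$ consists of the continuous functions $f$ which are absolutely continuous on the edges and satisfy $f,f'\in L^2(\G)$. Its subspace $H^{1,0}(\G)$ is given by $f(o)=0$. As in \cite{S1}, $\BA_\G$ is the operator in $L^2(\G)$ generated by the form $\int_\G|f'|^2dx$ on $H^{1,0}(\G)$. If $V\in L^1(\G)$, then
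\begin{equation}\label{V}
\int_\G|V|f^2dx\le2\|V\|_1\|f\|\,\|f'\|,\qquad f\in H^{1,0}(\G),
\end{equation}
since $f(x)^2=2\int_{\langle o,x\rangle}ff'$. So $\BA_\G+V$ is defined as a form sum.

Let $N(\lambda;\BA)\le\infty$ be the dimension of the spectral subspace of an operator $\BA$ for $(-\infty,\lambda)$. We write $\lambda=k^2$ and $N_\G(k)=N(k^2;\BA_\G)$. The {\sl index} of a quadratic form is the supremum of the dimensions of the subspaces on which it is negative definite. By the variational principle, $N_\G(k)$ is the index of
\[
Q[f]=\int_\G\bigl(|f'|^2-k^2f^2\bigr)dx
\]
on $H^{1,0}(\G)$, or on any dense subspace of it. Imposing $p$ linear conditions lowers an index by at most $p$.

For a regular tree let $\CA_n$ be the operator in $L^2((t_n,R),g)$ generated by the form $\int_{t_n}^R|u'|^2g\,dt$ on its maximal domain subject to $u(t_n)=0$. We use the following decomposition from \cite{NS,C}; see \cite[Theorem 4.3]{S1}.

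\begin{theo}\label{t:dec}
For a regular tree, $\BA_\G$ is unitarily equivalent to the orthogonal sum of $\CA_0$ and of $B_n-B_{n-1}$ copies of $\CA_n$ for each $n\ge1$.
\end{theo}

\section{Main results}

\subsection{Trees of finite length}

\begin{theo}\label{t:main}
Let $\G$ be any rooted tree with $|\G|<\infty$, and put $r(k)=k|\G|-\pi N_\G(k)$.
\begin{itemize}
\item[(i)] For all $k>0$,
\begin{equation}\label{point}
|r(k)|\le\Lambda(k).
\end{equation}
\item[(ii)] For all $\kappa>0$,
\begin{equation}\label{mean}
\frac{\Lambda(\kappa)}{22}\le\frac2\pi\int_0^\infty
\frac{\kappa^2\,r(k)}{k(k^2+\kappa^2)}\,dk\le\Lambda(\kappa).
\end{equation}
\item[(iii)] If $\G$ is regular, then for all $k>0$,
\begin{equation}\label{sup}
\frac{\Lambda(k)}{11}\le\sup_{0<s\le k}|r(s)|\le\Lambda(k).
\end{equation}
\item[(iv)] There is a regular tree for which the upper and lower limits of $r(k)/\Lambda(k)$ as $k\to\infty$ are $1$ and $-1$.
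\end{itemize}
\end{theo}

The numbers $22$ and $11$ are not meant to be optimal. Part (iii) gives the order of the remainder for every tree to which \eqref{weyl} was shown to apply in \cite{S1}. For arbitrary trees, (i) and (ii) give the following criterion.

\begin{cor}\label{c:iff}
Let $|\G|<\infty$, $V\in L^1(\G)$ and $0<\beta<1$. Then
\[
\pi N(\lambda;\BA_\G+V)=|\G|\sqrt\lambda+O(\lambda^{\beta/2}),\qquad\lambda\to\infty,
\]
if and only if $\omega(\e)=O(\e^{1-\beta})$ as $\e\to0$. The same holds with $o$ in place of $O$.
\end{cor}

\subsection{Trees of infinite length}
A positive function $F$ is {\sl slowly varying} if $F(ck)/F(k)\to1$ as $k\to\infty$, for each $c>0$. The notation $F\sim G$ means $F/G\to1$. Put
\[
\nu_\vartheta(s)=\#\{j\in\{0,1,\dots\}:\vartheta+\pi j<s\}.
\]

\begin{theo}\label{t:inf}
Suppose that $b(v)\ge b\ge2$ for all $v\ne o$ and that $|T_e|=\infty$ for all edges. Let $\theta=\arcsin\frac{b-1}{b+1}$.
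\begin{itemize}
\item[(i)] For all $k>0$,
\begin{equation}\label{brack}
\sum_e\nu_\pi(k|e|)\le N_\G(k)\le\sum_e\nu_\theta(k|e|).
\end{equation}
\item[(ii)] Let the spectrum be discrete; by (i), this means that $M(\e)<\infty$ for all $\e>0$. Then
\begin{equation}\label{trunc}
|\pi N_\G(k)-kL(\theta/k)|\le\pi M(\theta/k).
\end{equation}
The function $N_\G(k)/k$ is slowly varying if and only if $L(1/k)$ is, and in that case
\begin{equation}\label{gweyl}
\pi N(\lambda;\BA_\G)\sim\sqrt\lambda\,L(\lambda^{-1/2}),\qquad\lambda\to\infty.
\end{equation}
\end{itemize}
\end{theo}

No symmetry is assumed here, and the radius may be infinite. Every regular tree of infinite length satisfies the hypotheses with $b=2$. The number $\theta$ cannot be increased, since on the regular tree with $l_n=1$ and $b_n=b$ for $n\ge1$ the spectrum begins at $\theta^2$ \cite[Theorem 3.3]{SS}. As $\nu_\theta(s)\le\nu_\pi(\pi s/\theta)$, the eigenvalues satisfy
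\[
(\theta/\pi)^2\lambda_j^D\le\lambda_j(\BA_\G)\le\lambda_j^D,\qquad j=1,2,\dots,
\]
where $\lambda_j^D$ are the Dirichlet eigenvalues of the disjoint union of the edges.

\subsection{Regular trees}

\begin{theo}\label{t:reg}
Let $\G$ be a regular tree.
\begin{itemize}
\item[(i)] If the spectrum of $\BA_\G$ is discrete, the following are equivalent:
\begin{itemize}
\item[(a)] $S_{n+1}/S_n\to1$;
\item[(b)] $N_\G(k)/k$ is slowly varying;
\item[(c)] $N_\G\sim F$ for some continuous function $F$.
\end{itemize}
When they hold, so does \eqref{gweyl}.
\item[(ii)] If $R<\infty$, then for all $n\ge0$ and $k>0$,
\begin{equation}\label{comp}
|\pi N(k^2;\CA_n)-k(R-t_n)|\le\pi+10\sum_{j\ge n}\min(1,kl_j).
\end{equation}
\end{itemize}
\end{theo}

The right-hand side of \eqref{comp} is $o(k)$, which is the remainder in \cite[Theorem 5.3(i)]{S1}. If $|\G|<\infty$, then $l_j\le2^{-j}|\G|$, and it is $O(\ln k)$ uniformly in $n$.

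Consider the trees of \cite[Theorem 5.5]{S1}, with $l_n=(1-q)q^n$ and $b_n=b$ for $n\ge1$, and put $\beta=-\log_qb$. For $bq<1$ the remainder in \eqref{weyl} has the exact order $\lambda^{\beta/2}$, in the sense of \eqref{sup}. For $bq=1$, formula \eqref{gweyl} recovers the leading term found there. For $bq>1$ condition (a) fails, so the periodic factor in that theorem is necessarily discontinuous.

For an example without self-similarity, take $b_n=2$ for $n\ge1$ and $l_n=2^{-n}(n+1)^{\gamma-1}$ with $\gamma>0$. Then $\pi N_\G(k)\sim\gamma^{-1}k(\log_2k)^\gamma$.

\section{Proofs}

\subsection{Auxiliary material}
The first lemma is the Sturm oscillation theorem for constant coefficients.

\begin{lemma}\label{l:sturm}
Let $-\pi/2\le\alpha<\pi/2$ and $-\pi/2<\alpha'\le\pi/2$. The form
\begin{equation}\label{robin}
\int_0^l\bigl(|y'|^2-k^2y^2\bigr)dt-k\tan\alpha\;y(0)^2+k\tan\alpha'\;y(l)^2
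\end{equation}
on $H^1(0,l)$ has index $\nu_{\alpha'-\alpha}(kl)$. An infinite coefficient stands for the Dirichlet condition.
\end{lemma}
{\bf Proof.} Let $-y''=\lambda y$, and define a continuous angle by $\tan\phi=-y'/(ky)$, with $\phi(0)=\alpha$. The value $\phi(l)$ increases with $\lambda$, from the limit $-\pi/2$ at $\lambda=-\infty$. The eigenvalues of the boundary value problem are the solutions of $\phi(l)=\alpha'+\pi j$, $j\ge0$. For $\lambda=k^2$ we have $\phi(l)=\alpha+kl$. \hfill$\square$

\begin{lemma}\label{l:appr}
Let $|\G|<\infty$, and let $\G^{(n)}$ be the union of the edges of generation less than $n$. Then $\BA_\G^{-1}$ is of trace class. Each of the quantities
\[
N_\G(k),\qquad\Lambda(k),\qquad D(\kappa)=\det(I+\kappa^2\BA_\G^{-1})
\]
is the limit of the same quantity for $\G^{(n)}$.
\end{lemma}
{\bf Proof.} Differentiation maps $H^{1,0}(\G)$ onto $L^2(\G)$. Its inverse is the Hilbert--Schmidt operator $J\varphi(x)=\int_{\langle o,x\rangle}\varphi$, and $\BA_\G^{-1}=JJ^*$. For $\G^{(n)}$ the operator $J$ is replaced by $P_nJ$, where $P_n$ is the projection onto $L^2(\G^{(n)})$. The compressions $P_n\BA_\G^{-1}P_n$ converge to $\BA_\G^{-1}$ in trace norm, and their eigenvalues increase to those of $\BA_\G^{-1}$. This settles $N_\G$ and $D$. The functions $h$ of the trees $\G^{(n)}$ converge pointwise to that of $\G$, whose level sets have measure zero. This settles $\Lambda$. \hfill$\square$

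\begin{lemma}\label{l:reg}
Let $\G$ be regular with discrete spectrum, and let $k_n^2$ be the lowest eigenvalue of $\BA_{T^{(n)}}$. Then $k_n\le\pi/l_n$, the function $N_\G$ jumps by at least $B_n/2$ at $k_n$, and $k_n\to\infty$. For $n\ge1$ and $k>0$,
\begin{equation}\label{cut}
\bigl|\pi N_\G(k)-kS_n-\pi B_nN_{T^{(n)}}(k)\bigr|\le2\pi B_{n-1}.
\end{equation}
\end{lemma}
{\bf Proof.} A test function supported on the first edge of $T^{(n)}$ gives $k_n\le\pi/l_n$. By Theorem \ref{t:dec} for $T^{(n)}$, the number $k_n^2$ is an eigenvalue of some $\CA_j$ with $j\ge n$. By the same theorem for $\G$, its multiplicity for $\BA_\G$ is at least $B_j/2\ge B_n/2$. Discreteness now forces $k_n\to\infty$.

There are fewer than $2B_{n-1}$ edges of generation less than $n$. Impose the Dirichlet condition at their terminal vertices. The tree falls into these edges and $B_n$ copies of $T^{(n)}$. Each edge contributes $\nu_\pi(k|e|)$ to the index, and $s-\pi\le\pi\nu_\pi(s)\le s$. This gives \eqref{cut}. \hfill$\square$

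\subsection{Proof of Theorem \ref{t:main}(i)}
We transport a Pr\"ufer angle from the leaves to the root, as is customary in oscillation theory on trees (compare \cite{B}). The point is to control the error made at the vertices.

By Lemma \ref{l:appr} we may assume that $\G$ is finite. Then it is built from one-point trees by finitely many operations of two kinds: adding a stem below the root, and identifying the roots of two trees. We assume that $k^2$ is not an eigenvalue for any tree occurring in the construction. This excludes a discrete set of $k$, to which \eqref{point} extends by left continuity.

For each such tree $T$ there is a unique $u_T\in H^1(T)$ which equals $1$ at the root and is $Q$-orthogonal to $H^{1,0}(T)$. Define $\psi\in(-\pi/2,\pi/2)$, $\delta$ and $\eta$ by
\[
Q[u_T]=-k\tan\psi,\qquad\delta=\pi N_T(k)+\psi-k|T|,\qquad
\eta=\min\bigl(\tfrac\pi2,kR(T)\bigr).
\]
Write $\Lambda$ for the value $\Lambda(k)$ of the tree $T$. For a one-point tree all four numbers are zero. We prove by induction that
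\begin{equation}\label{ind}
|\delta|+\eta\le\Lambda,\qquad|\delta|+|\psi|\le\Lambda.
\end{equation}
Since $r(k)=\psi-\delta$, the second inequality for $T=\G$ gives \eqref{point}.

\vskip0.2cm
{\bf 1. Adding a stem.} Let $\widetilde T$ be obtained by attaching a segment $[0,l]$ to $T$, with the old root at $0$ and the new root at $l$. The space $H^1(\widetilde T)$ is the $Q$-orthogonal direct sum of two subspaces. One is $H^{1,0}(T)$, extended by zero. The other consists of the functions equal to some $y\in H^1(0,l)$ on the stem and to $y(0)u_T$ on $T$. On the second subspace
\[
Q=\int_0^l\bigl(|y'|^2-k^2y^2\bigr)dt-k\tan\psi\;y(0)^2.
\]
By Lemma \ref{l:sturm},
\[
N_{\widetilde T}(k)-N_T(k)=p:=\#\{j\ge0:\pi/2+\pi j<\psi+kl\}.
\]
The choice of $k$ ensures that $\cos(\psi+kl)\ne0$. The function $u_{\widetilde T}$ corresponds to $y(t)=\cos(\psi+kt)/\cos(\psi+kl)$, and $Q[u_{\widetilde T}]=y'(l)=-k\tan(\psi+kl)$. Therefore
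\[
\widetilde\psi=\psi+kl-\pi p,\qquad\widetilde\delta=\delta,\qquad
|\widetilde\psi|\le\min(\pi/2,|\psi|+kl).
\]

On the stem $h=R(T)+t$, so $\widetilde\Lambda-\Lambda=\widetilde\eta-\eta$. Thus the first inequality in \eqref{ind} is preserved. If $\widetilde\eta=\pi/2$, it implies the second. Otherwise $\widetilde\Lambda-\Lambda=kl\ge|\widetilde\psi|-|\psi|$, and the second is preserved too.

\vskip0.2cm
{\bf 2. Identifying two roots.} Let $T$ be formed from $T_1$ and $T_2$, where $R(T_1)\ge R(T_2)$. The counting functions add, and
\[
\Lambda=\Lambda_1+\Lambda_2,\qquad\eta=\eta_1,\qquad\tan\psi=\tan\psi_1+\tan\psi_2.
\]
Hence $\delta=\delta_1+\delta_2+\gamma$ with $\gamma=\psi-\psi_1-\psi_2$. We claim that
\begin{equation}\label{gam}
|\gamma|\le|\psi_2|,\qquad|\gamma|+|\psi|\le|\psi_1|+|\psi_2|.
\end{equation}
For the first inequality we may change all signs and assume $\psi_2\ge0$. Then $\psi-\psi_1$ is the integral of $(1+t^2)^{-1}$ over an interval of length $\tan\psi_2$. So
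\[
0\le\psi-\psi_1\le2\arctan\bigl(\tfrac12\tan\psi_2\bigr)\le2\psi_2.
\]
For the second, note that $t\mapsto\arctan t_+$ is subadditive, whence $\psi_+\le(\psi_1)_++(\psi_2)_+$. It follows that
\[
\gamma+|\psi|=2\psi_+-\psi_1-\psi_2\le|\psi_1|+|\psi_2|.
\]
Changing all signs gives the same bound for $-\gamma+|\psi|$, and \eqref{gam} is proved.

Now the induction hypothesis yields
\begin{align*}
|\delta|+\eta&\le(|\delta_1|+\eta_1)+(|\delta_2|+|\psi_2|)\le\Lambda,\\
|\delta|+|\psi|&\le(|\delta_1|+|\psi_1|)+(|\delta_2|+|\psi_2|)\le\Lambda.
\end{align*}
This completes the induction. \hfill$\square$

\subsection{Proof of Theorem \ref{t:main}(ii)}
Integration by parts gives
\[
\ln D(\kappa)=\sum_j\ln\Bigl(1+\frac{\kappa^2}{\lambda_j}\Bigr)
=\int_0^\infty\frac{2\kappa^2N_\G(k)}{k(k^2+\kappa^2)}\,dk.
\]
So the middle term in \eqref{mean} equals $\kappa|\G|-\ln D(\kappa)$, and by Lemma \ref{l:appr} we may again assume that $\G$ is finite. Spectral determinants of finite graphs are well studied, see \cite{ACDMT}. We derive a formula for $D$ from which a square can be extracted, in the spirit of the sum rules used in \cite{DK}.

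\vskip0.2cm
{\bf 1. The Riccati equation.} Call a function $F$ {\sl additive} if it is absolutely continuous on each edge, and at each vertex $v\ne o$ its value on the incoming edge is the sum of its values on the outgoing edges. At a leaf this means $F=0$. For such a function $\int_\G F'$ is minus the sum of the values of $F$ at the root, and
\begin{equation}\label{add}
F(x)=-\int_{T_x}F'
\end{equation}
at interior points of edges.

For $z=\kappa^2\ge0$ let $m$ be the additive solution of
\[
m'=m^2-z.
\]
It is found edge by edge, starting from the leaves. Towards the root the equation reads $dm/ds=z-m^2$, so the solution exists and is non-negative. It is smooth in $z$ and vanishes for $z=0$. It can only jump upwards when a vertex is crossed towards the root. Comparison with the solution $\kappa\tanh\kappa s$ along a branch therefore gives the first of the inequalities
\begin{equation}\label{mu}
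\mu(x)\ge\tanh\kappa h(x),\qquad\mu(x)\le\kappa|T_x|,\qquad
\int_\G(1-\mu^2)\,dx\ge0,
\end{equation}
where $\mu=m/\kappa$. The other two follow by integrating the equation over $T_x$ and over $\G$.

\vskip0.2cm
{\bf 2. The determinant.} Put $u(x)=\exp(-\int_{\langle o,x\rangle}m)$. For $f\in H^{1,0}(\G)$ the function $mf^2$ is additive and vanishes at the root. Hence $\int_\G(mf^2)'=0$, that is,
\[
\int_\G\bigl(|f'|^2+zf^2\bigr)dx=\int_\G(f'+mf)^2dx.
\]
The map $f\mapsto f'+mf=u(f/u)'$ takes $H^{1,0}(\G)$ onto $L^2(\G)$, and its inverse is $J_z\varphi=uJ(\varphi/u)$. Thus $(\BA_\G+z)^{-1}=J_zJ_z^*$, and
\[
\operatorname{Tr}(\BA_\G+z)^{-1}=\int_\G u(x)^{-2}\int_{T_x}u(y)^2\,dy\,dx.
\]
The function $u^2\partial_zm$ is additive, and differentiating the Riccati equation in $z$ gives $(u^2\partial_zm)'=-u^2$. By \eqref{add}, the trace equals $\int_\G\partial_zm\,dx$. Integration in $z$ from $0$ to $\kappa^2$ gives $\ln D(\kappa)=\int_\G m\,dx$, or
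\begin{equation}\label{sumrule}
\kappa|\G|-\ln D(\kappa)=\kappa\int_\G(1-\mu)\,dx.
\end{equation}

\vskip0.2cm
{\bf 3. The estimates.} By \eqref{mu}, $1-\mu\le1-\tanh\kappa h\le e^{-\kappa h}$. Integrating over the branches, we bound \eqref{sumrule} from above by $\sum_j\min(1,\kappa h_j)\le\Lambda(\kappa)$.

For the lower bound, use $2(1-\mu)=(1-\mu)^2+(1-\mu^2)$ and \eqref{mu} to get
\[
\int_\G(1-\mu)\,dx\ge\frac12\int_Y(1-\mu)^2dx,\qquad
Y=\Bigl\{x:h(x)<\frac1{3\kappa}\Bigr\}.
\]
If $x\in Y$ and $y\succeq x$, then $y\in Y$ and $\rho(x,y)<1/(3\kappa)$. By Fubini's theorem,
\[
\int_Y\mu\,dx\le\kappa\int_Y|T_x|\,dx
=\kappa\int_Y|\{x\in Y:x\preceq y\}|\,dy\le\frac{|Y|}3.
\]
The Cauchy--Schwarz inequality now gives $\int_Y(1-\mu)^2dx\ge\frac49|Y|$. Since $\omega$ is concave, \eqref{sumrule} is at least
\[
\frac{2\kappa}9\,\omega\Bigl(\frac1{3\kappa}\Bigr)\ge\frac4{27\pi}\Lambda(\kappa)
\ge\frac{\Lambda(\kappa)}{22}.
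\]
This proves \eqref{mean}. \hfill$\square$

\subsection{Proof of Theorem \ref{t:main}(iii), (iv) and Corollary \ref{c:iff}}
(iii) The upper bound follows from (i) and the monotonicity of $\Lambda$. Denote the supremum in \eqref{sup} by $r^*$, and let $n$ be the least number with $k_n\ge k$. If $n=0$, then $r(k)=k|\G|\ge\Lambda(k)$.

Let $n\ge1$. By Lemma \ref{l:reg}, $r$ has a jump of size at least $\pi B_{n-1}/2$ at the point $k_{n-1}<k$. Hence $\pi B_{n-1}\le4r^*$. Since $N_{T^{(n)}}(k)=0$, inequality \eqref{cut} gives
\[
k(|\G|-S_n)\le r(k)+2\pi B_{n-1}\le9r^*.
\]
As $g\le B_{n-1}$ on $(0,t_n]$, formula \eqref{omreg} shows that for all $n\ge1$ and $k>0$,
\begin{equation}\label{Lreg}
\Lambda(k)\le k(|\G|-S_n)+\tfrac\pi2B_{n-1}.
\end{equation}
Therefore $\Lambda(k)\le11r^*$.

\vskip0.2cm
(iv) Take $b_n=n+1$ and $l_n=B_n^{-2}$. Then $|T^{(n)}|\sim l_n$ and $B_{n-1}=o(B_n)$. Along any sequence $k\sim\pi/(2l_n)$, inequalities \eqref{cut} and \eqref{Lreg} give
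\[
r(k)=B_n\bigl(\tfrac\pi2-\pi N_{T^{(n)}}(k)+o(1)\bigr),\qquad
\Lambda(k)\le B_n\bigl(\tfrac\pi2+o(1)\bigr).
\]
If $k<\pi/(2|T^{(n)}|)$, then $\pi N_{T^{(n)}}(k)\le2k|T^{(n)}|<\pi$ by (i), so $N_{T^{(n)}}(k)=0$. If $k>\pi/(2l_n)$, then $N_{T^{(n)}}(k)\ge1$: use the test function equal to $\sin(\pi t/2l_n)$ on the first edge and to $1$ beyond it. Both choices are compatible with $k\sim\pi/(2l_n)$. Together with \eqref{point} they give the limits $1$ and $-1$.

\vskip0.2cm
{\sl The corollary.} Put $a=\|V\|_1$. By \eqref{V} and the variational principle,
\[
N_\G(k-a)\le N(k^2;\BA_\G+V)\le N_\G(k+2a),\qquad k>a.
\]
So the asserted asymptotics is equivalent to $r(k)=O(k^\beta)$. The condition on $\omega$ is equivalent to $\Lambda(k)=O(k^\beta)$, and it is sufficient by \eqref{point}.

Conversely, let $r(k)=O(k^\beta)$. Then $k^{-\beta}r(k)$ is bounded on $(0,\infty)$, because $r(k)=k|\G|$ near $0$. By \eqref{mean},
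\[
\frac{\Lambda(\kappa)}{\kappa^\beta}\le\frac{44}\pi\int_0^\infty
\frac{r(\kappa s)}{(\kappa s)^\beta}\,\frac{s^{\beta-1}}{1+s^2}\,ds.
\]
The right-hand side is bounded. If $r(k)=o(k^\beta)$, it tends to zero by dominated convergence. \hfill$\square$

\subsection{Proof of Theorem \ref{t:inf}}
(i) The lower bound is obtained by imposing the Dirichlet condition at every vertex.

For the upper bound we first check that the functions supported on finitely many edges are dense in $H^{1,0}(\G)$. This is a special case of a result in \cite{KMN}. Each $x\in T_e$ lies in a connected subset of $T_e$ of measure $1$, so
\[
|f(x)|\le\|f\|_{L^2(T_e)}+\|f'\|_{L^2(T_e)}.
\]
The right-hand side tends to zero uniformly as the generation of $e$ grows. Hence the truncation $(|f|-\e)_+\operatorname{sgn}f$ is supported on finitely many edges, and it tends to $f$ in $H^1(\G)$ as $\e\to0$.

Let $Q_e$ be the form \eqref{robin} on the edge $e$, with $\tan\alpha=b^{-1/2}$ and $\tan\alpha'=b^{1/2}$. Then $\alpha'-\alpha=\theta$. For $f\in H^{1,0}(\G)$ supported on finitely many edges,
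\begin{equation}\label{split}
\sum_eQ_e[f]=Q[f]+k\sum_{v\ne o}\bigl(b^{1/2}-b(v)b^{-1/2}\bigr)f(v)^2\le Q[f].
\end{equation}
So the index of $Q$ does not exceed the sum of the indices of the forms $Q_e$. Lemma \ref{l:sturm} now gives \eqref{brack}.

\vskip0.2cm
(ii) Both $\pi\nu_\pi(s)$ and $\pi\nu_\theta(s)$ vanish for $s\le\theta$ and differ from $s$ by at most $\pi$. This gives \eqref{trunc}. For $c>1$ we have
\begin{equation}\label{LM}
\e M(\e)-c^{-1}L(\e)\le L(\e)-L(c\e)\le c\e M(\e),
\end{equation}
where the first inequality uses $c\e M(c\e)\le L(\e)$. Therefore $L(1/k)$ is slowly varying if and only if
\begin{equation}\label{small}
\e M(\e)=o(L(\e)),\qquad\e\to0.
\end{equation}
In that case \eqref{trunc} implies \eqref{gweyl}, and $F(k)=\pi N_\G(k)/k$ is slowly varying.

Conversely, let $F$ be slowly varying and fix $c>\pi$. The lower bound in \eqref{brack} gives $F(ck)\ge(1-\pi/c)L(1/k)$. Letting $k\to\infty$ and then $c\to\infty$, we get $\limsup L(1/k)/F(k)\le1$. On the other hand, by \eqref{trunc},
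\[
F(\theta s)\le L(1/k)+\frac{\pi M(1/s)}{\theta s},\qquad s\le k.
\]
Integrate against $ds/s$ over $(k/c,k)$, and note that
\[
\int_0^kM(1/s)\,\frac{ds}{s^2}=\sum_e(|e|-1/k)_+\le L(1/k).
\]
The result is
\[
\int_{1/c}^1F(\theta kt)\,\frac{dt}t\le\Bigl(\ln c+\frac\pi\theta\Bigr)L(1/k).
\]
Divide by $F(k)$, apply Fatou's lemma, and let $c\to\infty$. This gives $\liminf L(1/k)/F(k)\ge1$. Thus $L(1/k)\sim F(k)$, and $L(1/k)$ is slowly varying. \hfill$\square$

\subsection{Proof of Theorem \ref{t:reg}}
(i) If $|\G|<\infty$, all the statements hold by Theorem \ref{t:main}(i). Let $|\G|=\infty$. Then Theorem \ref{t:inf} applies, and $l_n\to0$.

(a)$\Rightarrow$(b). For small $\e$ let $n$ be the last generation with $l_n>\e$; it tends to infinity as $\e\to0$. The generations $0,\dots,n$ contain fewer than $2B_n$ edges. Hence
\[
\e M(\e)\le2B_nl_n,\qquad L(\e)\ge S_{n+1}-2B_n\e\ge S_{n+1}-2B_nl_n.
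\]
By (a), $B_nl_n=S_{n+1}-S_n=o(S_{n+1})$. So \eqref{small} holds, and with it (b) and \eqref{gweyl}.

(b)$\Rightarrow$(c). By Theorem \ref{t:inf} and \eqref{small}, $\pi N_\G(k)\sim kL(1/k)-M(1/k)$. The last function equals $\sum_e(k|e|-1)_+$ and is continuous.

(c)$\Rightarrow$(a). Condition (c) implies $N_\G(k+0)/N_\G(k)\to1$. By Lemma \ref{l:reg}, $B_n=o(N_\G(k_n))$. Inequality \eqref{cut} at $k=k_n\le\pi/l_n$ gives
\[
N_\G(k_n)\le S_n/l_n+B_n.
\]
Therefore $B_nl_n=o(S_n)$, which is (a).

\vskip0.2cm
(ii) Since $R<\infty$ and $g\ge1$, each $u$ in the form domain of $\CA_n$ has a limit at $R$. Impose the single condition $u(R-)=0$. On the resulting subspace the truncations used above show that the functions vanishing near $R$ are dense. For these, the computation \eqref{split} with $b=2$ gives
\[
\int_{t_n}^R\bigl(|u'|^2-k^2u^2\bigr)g\,dt\ge\sum_{j\ge n}B_jQ_{[t_j,t_{j+1}]}[u].
\]
Combining this with the Dirichlet decoupling at the points $t_j$, we obtain
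\[
\sum_{j\ge n}\nu_\pi(kl_j)\le N(k^2;\CA_n)\le1+\sum_{j\ge n}\nu_\theta(kl_j),
\qquad\theta=\arcsin\tfrac13.
\]
Both $\pi\nu_\pi(s)$ and $\pi\nu_\theta(s)$ differ from $s$ by at most $(\pi/\theta)\min(1,s)$, and $\pi/\theta<10$. This proves \eqref{comp}. \hfill$\square$

\section{Graphs with cycles and diagonal combs}

We finish with the two problems from \cite{KMT} mentioned in the Introduction.

\begin{cor}\label{c:graph}
Let $G$ be a connected, locally finite metric graph with $|G|<\infty$. Let $\BA$ be generated by the form $\int_G|f'|^2dx$ on a closed subspace of $H^1(G)$ containing all functions that vanish at every vertex. (This includes the Neumann and Friedrichs Laplacians.) Then for all $k>0$,
\[
-\sum_e\min(\pi,k|e|)\le\pi N(k^2;\BA)-k|G|\le\pi+\sum_e\min\bigl(\tfrac\pi2,k|e|\bigr).
\]
In particular, $\pi N(\lambda;\BA)\sim|G|\sqrt\lambda$.
\end{cor}
{\bf Proof.} The Dirichlet decoupling gives the lower bound. For the upper bound, choose a spanning tree and detach one end of every edge outside it. This gives a tree $\G$ with the same edges, and $H^1(G)\subset H^1(\G)$. For any choice of the root, $N(k^2;\BA)\le1+N_\G(k)$. It remains to apply \eqref{point} and \eqref{Lam}. \hfill$\square$

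\bigskip

The {\sl diagonal comb} $G_\alpha$ is the interval $(0,1]$ with a tooth of length $x_n=n^{-\alpha}$ attached at each point $x_n$, $n\ge1$. For $1/2<\alpha\le1$ it has infinite length, and the Neumann Laplacian $\BA$, whose form domain is $H^1(G_\alpha)$, has discrete spectrum \cite{DKMPT}. It is shown in \cite{KMT} that $cj^{4\alpha-2}\le\lambda_j\le Cj^{2\alpha}$ for $\alpha<1$, and that $cj^2\ln^{-4}j\le\lambda_j\le Cj^2\ln^{-2}j$ for $\alpha=1$. The comb has leaves, so Theorem \ref{t:inf} does not apply, but a different decoupling shows that the upper bounds have the right order.

\begin{theo}\label{t:comb}
As $j\to\infty$,
\[
\lambda_j\sim\pi^2\Bigl(\frac j{(2^{1/\alpha}-1)\zeta(1/\alpha)}\Bigr)^{2\alpha}
\quad(\tfrac12<\alpha<1),\qquad
\lambda_j\sim\frac{\pi^2j^2}{\ln^2j}\quad(\alpha=1).
\]
\end{theo}
{\bf Proof.} The functions vanishing on $(0,1]$ give
\[
N(k^2;\BA)\ge N_0(k):=\#\{(i,n)\in\mathbb N^2:\pi(i-\tfrac12)n^\alpha<k\}.
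\]
Counting first in $n$, we find that $N_0(k)\sim(k/\pi)\ln k$ for $\alpha=1$, and
\[
N_0(k)\sim\Bigl(\frac k\pi\Bigr)^{1/\alpha}\sum_{i\ge1}(i-\tfrac12)^{-1/\alpha}
=(2^{1/\alpha}-1)\zeta(1/\alpha)\Bigl(\frac k\pi\Bigr)^{1/\alpha}
\]
for $\alpha<1$. It is therefore enough to show that for each $\e>0$,
\begin{equation}\label{combup}
N(k^2;\BA)\le N_0(k\sqrt{1+\e})+O(k).
\end{equation}

Let $f\in H^1(G_\alpha)$ equal $w$ on $(0,1]$ and $w(x_n)+y_n$ on the $n$-th tooth. Then $y_n$ vanishes at the foot of the tooth, so $\|y_n\|\le\|y_n'\|$ and $\sum x_nw(x_n)^2<\infty$. As $\sum x_n=\infty$, this forces $w(0+)=0$. Let $\tau$ be the Lebesgue measure on $(0,1]$ plus the masses $x_n$ at the points $x_n$. With $K^2=(1+\e^{-1})k^2$ we have
\[
Q[f]\ge\sum_n\bigl(\|y_n'\|^2-(1+\e)k^2\|y_n\|^2\bigr)
+\Bigl(\|w'\|^2-K^2\int w^2d\tau\Bigr).
\]
The sum over $n$ is a form of index $N_0(k\sqrt{1+\e})$. We show that the last form has index $O(K)$.

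Put $I_i=(2^{-i-1},2^{-i}]$ for $i\ge0$. This interval contains at most $2^{(i+1)/\alpha}$ of the points $x_n$, so
\[
a_i:=2^{-i}\tau(I_i)\le C2^{-i(2-1/\alpha)}.
\]
Choose $i_0=O(\ln K)$ with $K^2\sum_{i\ge i_0}a_i\le1$. Since $w(x)^2\le x\int_0^x|w'|^2$, the contribution of $(0,2^{-i_0}]$ to the form is non-negative.

For $i<i_0$ put $p_i=\lceil K\sqrt{a_i}\,\rceil$. At most $2p_i$ points, including the endpoints, divide $I_i$ into open intervals $I$ with $|I|\le|I_i|/p_i$ and $\tau(I)\le\tau(I_i)/p_i$. If $w$ vanishes at these points, then
\[
K^2\int_Iw^2d\tau\le K^2|I|\,\tau(I)\int_I|w'|^2dx\le\int_I|w'|^2dx.
\]
Thus the form becomes non-negative under $2\sum_{i<i_0}p_i=O(K)$ linear conditions. This proves \eqref{combup}. \hfill$\square$

\end{document}
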